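\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\quad\hbox{$\Box$}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\qed\medskip}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gdvc}{\underline{\underline{\mathrm{gd}}}\,}

\begin{document}
\title{Classifying spaces for families of virtually abelian subgroups of Artin groups and complex braid groups}
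\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex braid group of rank $d$, or a $d$-dimensional Artin group which is of spherical type, is of irreducible Euclidean type, or has a CAT(0) Deligne complex. We show that for $1\le k<d$ the geometric dimension of $G$ for the family of virtually abelian subgroups of rank at most $k$ is $d+k$. In the spherical, Euclidean and complex cases we also determine it for all $k\ge d$.
\end{abstract}

\section{Introduction}

Given a group $G$, let $\F_k$ be the family of subgroups which are virtually $\Z^r$ for some $r\le k$, and let $\gd_{\F_k}G$ be the least dimension of a classifying space for this family. The virtually cyclic case, $\gdvc G=\gd_{\F_1}G$, has received most attention, because of its role in the Farrell--Jones conjecture. L\"uck asked for which groups it exceeds the proper geometric dimension by at most one. This fails even for some torsion-free linear groups \cite[Example 6.5]{DP14}, so an exact computation needs more than a small $K(G,1)$.

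Flores and Gonz\'alez-Meneses \cite{FG} proved that $\gdvc B_n=n$ for the braid group on $n\ge3$ strands. Upper bounds for all mapping class groups were then obtained by Nucinkis--Petrosyan \cite{NP} for $k=1$, and by Jim\'enez Rolland--Le\'on \'Alvarez--S\'anchez Salda\~na \cite{JLS} for every $k$. Le\'on \'Alvarez \cite{Le} deduced that $\gd_{\F_k}B_n=n-1+k$ for $k<n-1$, and proved the analogous formula for right-angled Artin groups. Pure surface braid groups are treated in \cite{FGL}, and an upper bound for $\gdvc$ of even Artin groups of FC type is given in \cite{JL}. These results depend on surfaces, on poly-free filtrations, or on proper actions on CAT(0) spaces \cite{Lu,DP15,Pr}. To our knowledge, they leave open the value of $\gdvc G$ for general Artin groups of spherical, Euclidean or FC type.

Our main result (Theorem~\ref{main}) covers these groups. Let $G$ be one of the following:
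\begin{itemize}
\item[(a)] an Artin group of spherical type of rank $d$, or more generally the braid group of any finite complex reflection group of rank $d$;
\item[(b)] an irreducible Artin group of Euclidean type with $d+1$ generators;
\item[(c)] an Artin group of dimension $d$ with CAT(0) Deligne complex, for instance one of FC type, a two-dimensional one, or a locally reducible one.
\end{itemize}
We prove that
$$\gd_{\F_k}G=d+k\qquad\text{for }1\le k<d.$$
Thus $\gdvc G=d+1$ if $d\ge2$; the theorem of \cite{FG} is the case $k=1$ in type $A_{n-1}$. In cases (a) and (b) we also settle the remaining range:
$$\gd_{\F_k}G=2(d-z)\qquad\text{for }k\ge d,$$
where $z$ is the number of irreducible components in (a), and $z=0$ in (b). For $B_n$ this is $2n-4$, which completes the computation in \cite{Le}. The same method bounds the corresponding cohomological dimension of any Garside group of height $h$ by $h+k$, and shows that it is finite for Helly groups (Corollary~\ref{garsidecor}).

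One expects the first formula to hold for every Artin group. The lower bound is easy in that generality. Our upper bound for arbitrary Artin groups is conditional on the conjecture of Charney and Davis \cite{CD} that all Deligne complexes are CAT(0), which we do not prove here. We make no use of the recently announced solution of the $K(\pi,1)$ conjecture \cite{OA}.

As in \cite{FG}, the problem is to understand commensurators. The main new step, which replaces Nielsen--Thurston theory, works for suitable actions on metric spaces with barycenters. Given $H\cong\Z^r$, we repeatedly average the periodic maps from $H\otimes\R$ to the space. We do not need this process to converge. It is enough that any two maps become asymptotically parallel, and this yields a space of controlled dimension on which the commensurator of $H$ acts.

Section 2 reduces the upper bounds to commensurators. In Section 3 we construct the actions we need from Garside structures. Section 4 contains the averaging argument and its application to Deligne complexes. In Section 5 we obtain the lower bounds and prove the main theorem.

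\section{Background}

\subsection{Classifying spaces for families}

All groups are countable. A \emph{family} $\F$ of subgroups of $G$ is a nonempty collection closed under conjugation and subgroups. A model for $E_\F G$ is a $G$-CW-complex with isotropy in $\F$ in which every $K\in\F$ has contractible fixed set. More generally, if $Y$ is a $G$-space with $Y^K$ contractible for all $K\in\F$, then every $G$-CW-complex with isotropy in $\F$ admits a $G$-map to $Y$, unique up to $G$-homotopy.

The Bredon cohomological dimension $\cd_\F G$ is the projective dimension of the constant functor $\Z$ on the orbit category of $\F$. Equivalently, it is the top degree in which $E_\F G$ has nonzero Bredon cohomology for some coefficients. Neither $\cd_\F$ nor $\gd_\F$ increases on passing to a subgroup $G'$ and the family $\F\cap G'$. By \cite[Theorem 0.1]{LM},
\begin{equation}\label{EG}
\cd_\F G\le\gd_\F G\le\max\{3,\cd_\F G\}.
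\end{equation}

Let $H\le G$ be free abelian of finite rank, possibly trivial, and let $N=\Comm_G(H)$ be its commensurator. We put
$$\F[H]=\{K\le N:\ [K:K\cap H]<\infty\},\qquad \cd_G[H]=\cd_{\F[H]}N.$$
In particular $\cd_G[1]=\cd_{\F_0}G$. The following reduction is a form of the construction of L\"uck and Weiermann \cite{LW}; similar inductions appear in \cite{Pr,JLS}.

\begin{proposition}\label{reduction}
Suppose that $\cd_G[H]\le e+\rk H$ for every free abelian subgroup $H\le G$ of finite rank. Then $\cd_{\F_k}G\le e+k$ for all $k\ge0$.
\end{proposition}

\begin{proof}
The hypothesis passes to subgroups of $G$. Call a family \emph{saturated} if it is closed under overgroups of finite index. We show by induction on $k$, for all groups satisfying the hypothesis, that $\cd_\G G\le e+k$ for every saturated $\G\subseteq\F_k$. If $k=0$, then $\G=\F_0$ and we take $H=1$.

Let $k\ge1$. Let $H$ run over free abelian representatives of the conjugacy classes of commensurability classes in $\G\setminus\F_{k-1}$, and write $N_H=\Comm_G(H)$. By saturation, $\F[H]\subseteq\G$. Form the double mapping cylinder of
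$$\coprod_H G\times_{N_H}E_{\F[H]}N_H\longleftarrow\coprod_H G\times_{N_H}E_{\F[H]\cap\F_{k-1}}N_H\longrightarrow E_{\G\cap\F_{k-1}}G.$$
For $K\in\G\cap\F_{k-1}$, the left arrow is a homotopy equivalence on $K$-fixed points. A group $K\in\G\setminus\F_{k-1}$ has fixed points only in the left space, and there only in the component corresponding to its commensurability class. Hence the cylinder is a model for $E_\G G$. The Bredon cohomology of the left space vanishes above degree $e+k$ by hypothesis. That of the other two vanishes above degree $e+k-1$ by induction. The Mayer--Vietoris sequence concludes the proof.
\end{proof}

\subsection{Bounds from topological dimension}

For separable metric spaces, $\dim$ denotes covering dimension, with $\dim\emptyset=-1$. We use the following facts; see \cite[Chapter 1]{En} for the first three and \cite{Mo} for the last.
\begin{itemize}
\item[(D1)] Dimension is monotone under inclusion and subadditive under products. A countable union of $F_\sigma$-subsets of dimension $\le m$ has dimension $\le m$.
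\item[(D2)] A space of dimension $\le m$ is a union of $m+1$ subspaces of dimension $\le0$. If a zero-dimensional subspace of $B$ is covered by open sets of $B$, then it is covered by pairwise disjoint open sets of $B$, each contained in one of the given ones.
\item[(D3)] A continuous open surjection with discrete fibres does not raise dimension.
\item[(D4)] If $Y\ne\emptyset$, then $\dim(Y\times\R^r)=\dim Y+r$.
\end{itemize}

The next lemma is a stratified version of the nerve arguments of L\"uck \cite{Lu} and Degrijse--Petrosyan \cite{DP15}.

\begin{lemma}\label{nerve}
Let $N$ act by isometries, with discrete orbits, on a separable metric space $Y$. Let $\F$ be a family for which there is an $N$-map $E_\F N\to Y$, and put
$$Y_i=\{y\in Y:\ \cd_{\F\cap N_y}N_y\ge i\}.$$
If $\dim Y_i\le e-i$ for $0\le i\le e+1$, then $\cd_\F N\le e$.
\end{lemma}

\begin{proof}
Sufficiently small open balls of equal radius about the points of an orbit $Ny$ are disjoint. Their union $O_y$ has a locally constant $N$-map to $N/N_y$. In particular, the stabilizers of points near $y$ lie in $N_y$, so each $Y_i$ is closed. The quotient $B=Y/N$ is a separable metric space. The image $B_i$ of $Y_i$ is closed, and $\dim B_i\le e-i$ by (D3).

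Write $B_i\setminus B_{i+1}=Z_{i,0}\cup\dots\cup Z_{i,e-i}$ with $\dim Z_{i,j}\le0$, and let $Z_j=Z_{0,j}\cup\dots\cup Z_{e-j,j}$. Each $Z_{i,j}$ is an $F_\sigma$ in $Z_j$, so $\dim Z_j\le0$. By (D2), we can cover $Z_j$ by disjoint open sets, each lying in the image of some $O_y$ with $y\notin Y_{e-j+1}$. The preimage $U_j\subseteq Y$ of their union has a locally constant $N$-map to an $N$-set $I_j$ whose stabilizers $K$ satisfy $\cd_{\F\cap K}K\le e-j$.

An invariant partition of unity with supports in $U_0,\dots,U_e$ now gives an $N$-map from $Y$ to the join $J=I_0*\dots*I_e$. So $E=E_\F N$ is an equivariant retract of $E\times J$. A $j$-simplex $\sigma$ of $J$ has a vertex in some $I_{j'}$ with $j'\ge j$, whence $\cd_{\F\cap N_\sigma}N_\sigma\le e-j$. For any coefficients and any $n>e$ we get
$$H^n_N(E\times J^{(j)},E\times J^{(j-1)})\cong\prod_\sigma H^{n-j}_{N_\sigma}(E)=0,$$
where $\sigma$ runs over the orbits of $j$-simplices. Hence $H^n_N(E\times J)=0$, and so $H^n_N(E)=0$.
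\end{proof}

\section{Artin groups and complex braid groups}

\subsection{A short survey}

Let $A$ be an Artin group with finite standard generating set $S$. A subset $T\subseteq S$ generates the corresponding Artin group $A_T$ \cite{vdL}, and the conjugates of the $A_T$ are the \emph{parabolic subgroups}. We call $T$ \emph{spherical} if its Coxeter group is finite. The \emph{dimension} of $A$ is the largest size of a spherical subset. When $A$ is of spherical type, the following hold.
\begin{itemize}
\item[(P1)] The intersection of two parabolic subgroups is parabolic \cite{CGGW}.
\item[(P2)] If $g^{-1}A_Tg\subseteq A_{T'}$, then $g=xy$ with $x^{-1}Tx\subseteq T'$ and $y\in A_{T'}$ \cite[Proposition 2.1]{Go}.
\end{itemize}

The \emph{Deligne complex} $D$ of $A$ is the geometric realization of the poset of cosets $gA_T$ with $T$ spherical. We say that it is CAT(0) if it has an $A$-invariant CAT(0) metric obtained by making its simplices Euclidean. This is known for groups of FC type and of dimension at most two \cite{CD}, and for locally reducible groups \cite{Ch}. See \cite{GH} for further examples.

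A \emph{Garside structure of height at most $h$} on a group $G$ consists of a left-invariant lattice order and an element $\Delta>1$ such that:
\begin{itemize}
\item right multiplication by $\Delta$ is an automorphism of the order;
\item every element lies between two powers of $\Delta$;
\item the chains in each interval have bounded length, and those in $[1,\Delta]$ have length at most $h$.
\end{itemize}
The interval $[1,\Delta]$ may be infinite. Garside groups in the usual sense are examples, with $h$ the largest number of atoms in a factorization of $\Delta$.

Let $W\le \mathrm{U}(d)$ be a finite complex reflection group fixing no nonzero vector, and let $M\subset\C^d$ be the complement of its reflecting hyperplanes. The \emph{complex braid group} $B(W)=\pi_1(M/W)$ is said to have rank $d$. For real $W$ it is the associated Artin group. It is the product of the braid groups of the irreducible components $W_1,\dots,W_z$. Each factor contains a central \emph{full twist}, the class of the loop $t\mapsto e^{2\pi it}x$. The full twists generate a subgroup $\Pi\cong\Z^z$, and the discriminants of the components define a homomorphism
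\begin{equation}\label{length}
B(W)\longrightarrow\Z^z\quad\text{which is injective on }\Pi.
\end{equation}
If $U$ is the product of the projectivized hyperplane complements of the $W_j$, then $M\cong U\times(\C^*)^z$. So $\pi_1(U)\times\Pi$ has finite index in $B(W)$.

Suppose that $W$ is irreducible and \emph{well-generated}, that is, generated by $d$ reflections, and let $\eta$ be its Coxeter number. We need the following results of Bessis.
\begin{itemize}
\item[(B1)] The group $B(W)$ has a \emph{dual} Garside structure of height $d$. Its Garside element $\delta$ has finitely many divisors, and $\delta^\eta$ is the full twist \cite[Section 8]{Be15}.
\item[(B2)] The full twist has an $m$-th root if and only if $m$ is a regular number for $W$. The centralizer of such a root is isomorphic to $B(W')$, where $W'$ is the centralizer of an $m$-regular element, acting on the regular eigenspace \cite[Theorem 12.4]{Be15}.
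\item[(B3)] Let $W$ be real. Split the standard generators into two sets $T',T''$ of pairwise commuting elements, with products $t',t''$. Then one can take $\delta=t't''$, and the positive monoid is generated by the conjugates of the standard generators by powers of $\delta$ \cite{Be03}.
\end{itemize}
In the situation of (B3), \emph{the centralizer of $\delta$ is $\langle\delta\rangle$}. Indeed, for $m=\eta$ the group $W'$ has rank one, so the centralizer is infinite cyclic. Moreover $\delta$ has no proper root, because no number larger than $\eta$ is regular.

\subsection{Actions with barycenters}

We write $\rho$ for metrics and $[x]$ for the Dirac mass at $x$. A \emph{barycenter map} on a metric space $X$ assigns a point $\beta(\nu)\in X$ to each compactly supported Borel probability measure $\nu$, in such a way that $\beta([x])=x$ and
\begin{equation}\label{bary}
\rho\bigl(\beta(u_*\mu),\beta(u'_*\mu)\bigr)\le\int_\Omega\rho(u,u')\,d\mu
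\end{equation}
whenever $\mu$ is a probability measure on a compact metric space $\Omega$ and $u,u'\colon\Omega\to X$ are continuous. Taking $\Omega$ finite, we see that $\beta(\sum t_i[x_i])$ is Lipschitz in the points, and Lipschitz in the weights with a constant controlled by the diameter of $\{x_i\}$. Complete CAT(0) spaces have a barycenter map that commutes with all isometries \cite{St}.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. A metric space $L$ is a \emph{limit} of $X$ if there are maps $e_n\colon L\to X$, not necessarily continuous, with $\rho(p,p')=\lim_\omega\rho(e_np,e_np')$ for all $p,p'\in L$.

\begin{definition}
An isometric action of $G$ on a nonempty separable metric space $X$ is \emph{$h$-tame} if:
\begin{itemize}
\item[\rm(T1)] $X$ has a $G$-equivariant barycenter map;
\item[\rm(T2)] there are $\varepsilon_0>0$ and $c_0\in\mathbb N$ such that, for each $x\in X$, at most $c_0$ elements $g\in G$ satisfy $\rho(x,gx)<\varepsilon_0$;
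\item[\rm(T3)] every separable limit of $X$ has dimension at most $h$.
\end{itemize}
A group is \emph{$h$-tame} if it has such an action.
\end{definition}

\begin{lemma}\label{basic}
Subgroups of $h$-tame groups are $h$-tame. The product of an $h$-tame and an $h'$-tame group is $(h+h')$-tame. A proper cocompact isometric action satisfying {\rm(T1)} on a proper metric space of dimension at most $h$ is $h$-tame.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, use the sum metric on $X\times X'$ and coordinatewise barycenters. A separable limit of $X\times X'$ embeds in a product of separable limits of the factors, so (D1) applies. In the third claim (T2) is standard. Given a limit $L$ and $p_0\in L$, compose each $e_n$ with a group element so that $e_np_0$ stays in a compact set. Then $p\mapsto\lim_\omega e_np$ embeds $L$ isometrically in $X$.
\end{proof}

Let $G$ have a Garside structure. We define $X(G)$ as the set of nondecreasing maps $f\colon\R\to G$ which satisfy $f(t+1)=f(t)\Delta$ and are constant on a right neighbourhood of each point. This is a description of the affine lattices studied by Haettel \cite{Ha}, and its quotient by shifts is a version of Bestvina's complex \cite{Bv}. We order $X(G)$ pointwise, let $G$ act by left multiplication, and write $f+a$ for the shifted map $t\mapsto f(t+a)$. Put
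$$\rho^+(f,f')=\min\{a\in\R:\ f\le f'+a\},\qquad \rho(f,f')=\max\{\rho^+(f,f'),\rho^+(f',f)\}.$$
The minimum exists by right continuity, since every element of $G$ lies between two powers of $\Delta$. The function $\rho^+$ vanishes on the diagonal and satisfies the triangle inequality, and $\rho$ is a metric invariant under $G$ and under shifts.

\begin{proposition}\label{garside}
If the height is at most $h$, the action of $G$ on $X(G)$ is $h$-tame.
\end{proposition}

\begin{proof}
Each $f\in X(G)$ has at most $h$ jumps modulo $\Z$. The maps with rational jumps form a countable dense set. If $\rho(f,gf)<1/(2h)$, then $f$ and $gf$ agree at the midpoint of a longest interval on which $f$ is constant, so $g=1$. This gives (T2).

By the chain condition, a nonempty subset of $G$ which is bounded below has a meet, equal to the meet of a finite subset. It follows that the pointwise meet of a nonempty subset of $X(G)$ which is bounded below is right continuous, and so belongs to $X(G)$. Define
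$$\beta(\nu)=\bigwedge_{f'\in X(G)}\Bigl(f'+\int\rho^+(f,f')\,d\nu(f)\Bigr).$$
Any lower bound of the support of $\nu$ is a lower bound for all the terms. So $\beta$ is well defined, and taking $f'=f$ gives $\beta([f])=f$. Clearly $\beta$ commutes with $G$ and with shifts. The triangle inequality, applied to each term, gives
\begin{equation}\label{plus}
\rho^+\bigl(\beta(u_*\mu),\beta(u'_*\mu)\bigr)\le\int\rho^+(u,u')\,d\mu.
\end{equation}
This implies \eqref{bary}, and (T1) holds.

Let $L$ be a separable limit of $X(G)$. For $p\in L$, the sequence $e_np$ defines a nondecreasing map $F_p$ from $\R$ to the ultrapower $G^\omega$, with $F_p(t+1)=F_p(t)\Delta$. Chains in an interval $[g,g\Delta]$ of $G^\omega$ still have length at most $h$. So $F_p$ has a right continuous modification $f_p$, with at most $h$ jumps modulo $\Z$. We claim that
$$\lim\nolimits_\omega\rho^+(e_np,e_np')=\inf\{a:\ f_p\le f_{p'}+a\}.$$
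The inequality $\ge$ is immediate. Conversely, if $f_p\le f_{p'}+a$ and $m\ge1$, then $F_p(t)\le F_{p'}(t+a+1/m)$ for $t=0,1/m,\dots,1$. These are finitely many conditions, so $e_np\le e_np'+(a+2/m)$ for $\omega$-almost all $n$. This proves the claim.

Let $L_j$ be the set of $p$ for which $f_p$ has exactly $j$ jumps modulo $\Z$. Let $p\in L_j$, and let $\varepsilon$ be less than half the smallest gap between its jumps. If $\rho(p,p')<\varepsilon$, then $f_{p'}=f_p$ outside the $\varepsilon$-neighbourhoods of those jumps. So $f_{p'}$ has at least $j$ jumps, and if it has exactly $j$, it is obtained from $f_p$ by moving them. Hence $L_j$ is locally closed in $L$, and is locally isometric to a subset of $(\R^j,\ell^\infty)$. By (D1), $\dim L\le h$.
\end{proof}

\begin{proposition}\label{examples}
A complex braid group of rank $d$ is $d$-tame. An irreducible Artin group of Euclidean type with $d+1$ generators is $(d+2)$-tame.
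\end{proposition}

\begin{proof}
By Lemma~\ref{basic} we may assume that $W$ is irreducible. If it is well-generated, apply (B1) and Proposition~\ref{garside}. By the Shephard--Todd classification, three cases remain.

If $W=G(m,p,d)$ with $1<p<m$, it has the same hyperplanes as the well-generated group $G(m,1,d)$. So $B(W)$ is a subgroup of $B(G(m,1,d))$.

If $d=2$, then $U$ is a punctured sphere. So $B(W)/\Pi$ is finitely generated and virtually free, and acts properly and cocompactly on a locally finite tree. By \eqref{length}, $B(W)$ embeds in the $2$-tame group $B(W)/\Pi\times\Z$.

Finally, $G_{31}$ has rank $4$ and is the centralizer of a $4$-regular element of the Coxeter group $E_8$. By (B2), its braid group is the centralizer in $G=B(E_8)$ of an element $\gamma$ with $\gamma^4=\delta^{30}$. The isometry $f\mapsto\gamma f-15/2$ of $X(G)$ has order dividing $4$ and commutes with $\beta$. Its fixed set $X'$ is therefore nonempty and closed under barycenters, and it is invariant under the centralizer of $\gamma$. The maps in $X'$ satisfy $f(t+1/2)=\gamma f(t)\delta^{-7}$, and so do the maps $f_p$ associated with a limit of $X'$. Their jumps, at most $8$ modulo $\Z$, come in pairs at distance $1/2$. The last paragraph of the previous proof then bounds the dimension of a separable limit of $X'$ by $4$.

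For the Euclidean case we use the Garside groups of McCammond and Sulway \cite{MS}. They embed the Artin group in a group with a Garside structure in which $[1,\Delta]$ is the poset of prefixes of the minimal weight factorizations of a Coxeter element $w$. The permitted factors are certain reflections of $\R^d$, of weight $1$, and certain translations, of weight $2$ or $2/\kappa$. Here $\kappa\le3$ is the number of components of the horizontal root system. Suppose that such a factorization has $a$ reflections and $b$ translations. As $w$ is a product of $d+1$ reflections, $a+2b/3\le d+1$. The linear part of $w$ fixes only the direction of the Coxeter axis, so $a\ge d-1$. Hence $a+b\le a+\frac32(d+1-a)\le d+2$, and the height is at most $d+2$.
\end{proof}

\subsection{Extensions and parabolic subgroups}

We now prepare the study of stabilizers of flats in a Deligne complex. For an Artin group $P$ of spherical type with standard generating set $T$, let $\Theta(P)$ be the group of automorphisms of $P$ which send $T$ to a conjugate of $T$.

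\begin{lemma}\label{theta}
If $P$ has $z$ irreducible components, then $\Theta(P)$ is $(|T|-z)$-tame.
\end{lemma}

\begin{proof}
Give each component $P_i$, of rank $d_i$, a dual structure as in (B3), with Garside element $\delta_i$. As $[1,\delta_i]$ is finite, $X_i=X(P_i)$ is a proper metric space on which $P_i$ acts properly and cocompactly. Let $\overline X_i$ be its quotient by shifts, with the metric $\rho^+(f,f')+\rho^+(f',f)$, which is twice the quotient metric. It is again proper. The full twist acts on $X_i$ as a nonzero shift, so the quotient of $P_i$ by it acts properly and cocompactly on $\overline X_i$.

If $\ell$ denotes the exponent sum, then $f\mapsto d_i^{-1}\int_0^1\ell(f(t))\,dt$ is a continuous map $X_i\to\R$ which commutes with shifts. So $X_i$ is homeomorphic to $\overline X_i\times\R$, and $\dim\overline X_i\le d_i-1$ by (D4). By \eqref{plus}, the barycenter of a continuous lift of a measure on $\overline X_i$ is independent of the lift up to a shift, and this defines a barycenter map on $\overline X_i$.

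An element of $\Theta(P)$ permutes the components. We claim that each induced isomorphism $\theta\colon P_i\to P_j$ has the form $\theta(g)=a\psi(g)a^{-1}$, where $a\in P_j$ and $\psi$ is an isomorphism of the dual Garside structures. It suffices to consider an isomorphism $\tau$ of Coxeter graphs. If $\tau$ respects the chosen bipartitions, take $\psi=\tau$. Otherwise it exchanges the two classes. Write $\delta_j=t't''$ and put $\psi(g)=t'\tau(g)t'^{-1}$, so that $\psi(\delta_i)=\delta_j$. Conjugation by $t'$ fixes $T'$ and agrees with conjugation by $\delta_j$ on $T''$. Hence $\psi$ matches the generators of the monoids in (B3), as claimed.

Since the centralizer of $\delta_j$ is $\langle\delta_j\rangle$, the element $a$ is determined by $\theta$ up to right multiplication by a power of $\delta_j$. So the order isomorphism
$$X_i\to X_j,\qquad f\mapsto a\,(\psi\circ f)=(\theta\circ f)\,a,$$
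which commutes with shifts, is determined by $\theta$ up to a shift. The induced isometries $\overline X_i\to\overline X_j$ are compatible with composition and with barycenters. Thus $\Theta(P)$ acts on $\prod\overline X_i$. The inner automorphisms have finite index in $\Theta(P)$ and act by left multiplication, so the action is proper and cocompact. Now apply Lemma~\ref{basic}.
\end{proof}

\begin{corollary}\label{extension}
Let $P$ be normal in a group $\Gamma$ which acts on it by elements of $\Theta(P)$. Suppose that $\Gamma$ has an abelian subgroup $H$ whose image in $\Gamma/P$ has finite index and is isomorphic to $\Z^m$. Then $\Gamma$ is $(|T|+m)$-tame.
\end{corollary}

\begin{proof}
Let $P'$ be the kernel of the map $P\to\Z^z$ given by the exponent sums in the components. It is normal in $\Gamma$, which acts on $\Z^z$ by permutations. A finite index subgroup of $H$ acts trivially, and together with $\Z^z$ it generates an abelian subgroup of finite index in $\Gamma/P'$. So $\Gamma/P'$ is virtually $\Z^{z+m}$, and acts properly and cocompactly by isometries on $\R^{z+m}$. The centre of $P$ lies in $\prod\langle\delta_i\rangle$, which meets $P'$ trivially. Hence $\Gamma$ embeds in $\Theta(P)\times\Gamma/P'$, and Lemmas~\ref{basic} and~\ref{theta} apply.
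\end{proof}

Let $A$ be an Artin group with CAT(0) Deligne complex $D$. As $D$ has finitely many shapes of simplices, it is complete, and the open star $O_p$ of the simplex carrying a point $p$ is a neighbourhood of $p$ \cite[Chapter I.7]{BH}. This star contains no other point of $Ap$, so orbits are closed and discrete. If $gA_T$ is the smallest vertex of the simplex carrying $p$, the stabilizer of $p$ is $A_p=gA_Tg^{-1}$. A \emph{basis at $p$} is an $A_p$-conjugate of a subset of $gTg^{-1}$. The parabolic subgroups of $A_p$ are the subgroups generated by bases at $p$.

\begin{lemma}\label{parabolic}
Let $F\subseteq D$ be nonempty and connected, and let $P$ be its pointwise stabilizer. Then $P$ has a generating set $T_F$ which is a basis at every point of $F$. Every element of $A$ preserving $F$ conjugates $T_F$ to a $P$-conjugate of $T_F$.
\end{lemma}

\begin{proof}
By (P2), a parabolic subgroup of $A_p$ properly contained in another one is parabolic in it, and has smaller rank. Also by (P2), two bases at $p$ which generate the same subgroup are conjugate in that subgroup.

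If $p'\in O_p$, every basis at $p'$ is a basis at $p$. So the parabolic subgroups of $A_{p'}$ are exactly those of $A_p$ which lie in $A_{p'}$. Together with (P1), this shows that if $p'\in O_p$ or $p\in O_{p'}$, and $Q$ is parabolic in $A_{p'}$, then $Q\cap A_p$ is parabolic in $A_p$.

Fix $p\in F$. By connectedness, any point of $F$ is reached by a sequence $p=p_0,\dots,p_l$ in $F$ whose consecutive terms are related in this way. By induction on $l$, the group $A_{p_0}\cap\dots\cap A_{p_l}$ is parabolic in $A_p$. So $P$ is an intersection of parabolic subgroups of $A_p$. As ranks cannot decrease forever, it is a finite intersection, hence parabolic.

The bases at $p$ generating $P$ thus form a single $P$-conjugacy class. This class is locally constant on $F$, hence constant. An element preserving $F$ normalizes $P$ and sends bases to bases, so it preserves the class.
\end{proof}

\section{Commensurators}

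\subsection{Tame actions}

The following theorem is the core of the paper. The averaging operator in its proof is the one used by Jost \cite{Jo} to study harmonic maps into metric spaces.

\begin{theorem}\label{tame}
Let $G$ be $h$-tame and let $H\le G$ be free abelian of rank $r$. Then $\cd_G[H]\le h-r$. In particular $r\le h$.
\end{theorem}

\begin{proof}
Fix an $h$-tame action on $X$, and put $N=\Comm_G(H)$ and $V=H\otimes\R$. We regard $H$ as a lattice in $V$. Conjugation gives a linear action $(g,v)\mapsto g\cdot v$ of $N$ on $V$. We construct a space $Y$ to which Lemma~\ref{nerve} applies.

\medskip
\textbf{1. An invariant norm.} The translation length $\|a\|=\lim_n\rho(x,a^nx)/n$ is independent of $x\in X$ and invariant under conjugation. On $H$ it is homogeneous and subadditive, so it extends to an $N$-invariant seminorm on $V$. By \eqref{bary}, the barycenter $x_n$ of the uniform measure on $x,ax,\dots,a^{n-1}x$ satisfies $\rho(x_n,ax_n)\le\rho(x,a^nx)/n$. If $a\in H$ and $\|a\|<\varepsilon_0/c_0$, then for large $n$ each of $1,a,\dots,a^{c_0}$ moves $x_n$ by less than $\varepsilon_0$. So $a=1$ by (T2). By Minkowski's theorem, a seminorm bounded away from zero on the nonzero points of a lattice is a norm. Let $\mu$ be the normalized Lebesgue measure on its closed unit ball. It is $N$-invariant.

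\medskip
\textbf{2. Periodic maps.} Let $\M$ be the set of continuous maps $u\colon V\to X$ such that $u(v+a)=a\,u(v)$ for all $v\in V$ and all $a$ in some finite index subgroup $H'\le H$. We call $H'$ a \emph{period group} of $u$. Every $H'$ occurs: take
$$u(v)=\beta\Bigl(\sum_{a\in H'}\chi(v-a)\,[ax]\Bigr),$$
where $\chi\ge0$ is continuous and compactly supported, and its $H'$-translates sum to $1$. The supremum metric $\rho_0$ is finite on $\M$. It makes $\M$ separable, since there are countably many $H'$ and each has a compact fundamental domain in $V$.

The groups $V$ and $N$ act isometrically on $\M$ by
$$(u+w)(v)=u(v+w),\qquad (gu)(v)=g\,u(g^{-1}\cdot v).$$
The first action is continuous. We have $g(u+w)=gu+g\cdot w$, and $au=u+a$ for $a$ in a period group of $u$. Both actions commute with pointwise barycenters. Define
$$\Phi\colon\M\to\M,\qquad (\Phi u)(v)=\beta\bigl((u+v)_*\mu\bigr).$$
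This operator is $1$-Lipschitz and commutes with $V$ and $N$.

\medskip
\textbf{3. Averaged maps become parallel.} Let $u,u'\in\M$ have a common period group $H'$, and consider the functions $\phi_n(v)=\rho(\Phi^nu(v),\Phi^nu'(v))$ on the torus $V/H'$. We claim that they converge uniformly to a constant. They are equicontinuous, because
$$|\phi_n(v+w)-\phi_n(v)|\le\rho_0(u+w,u)+\rho_0(u'+w,u').$$
By \eqref{bary}, $\phi_{n+1}\le\mu*\phi_n$. So the mean values of the $\phi_n$ decrease to a limit $\lambda$. Moreover $\phi_{n+j}\le\mu^{*j}*\phi_n$. As $j\to\infty$ the right side tends uniformly to the mean of $\phi_n$, since the nontrivial Fourier coefficients of $\mu$ on the torus have modulus less than $1$. Hence $\limsup_n\max\phi_n\le\lambda$. An equicontinuous sequence with this property, whose means tend to $\lambda$, converges uniformly to $\lambda$. This proves the claim.

Put $\rho_\infty(u,u')=\lambda$. This is a pseudometric on $\M$, bounded by $\rho_0$ and invariant under $V$ and $N$. Let $L$ be the associated metric space, which is separable. The maps $e_n(u)=\Phi^nu(0)$ from $\M$ to $X$ are $N$-equivariant, and by the claim
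$$\rho_\infty(u,u')=\lim_n\rho(e_nu,e_nu').$$
So $L$ is a limit of $X$, and $\dim L\le h$. The same formula shows that the action of $N$ on $L$ satisfies (T2), with the same constants.

\medskip
\textbf{4. Dividing by $V$.} For $u\in\M$, the function $w\mapsto\rho_\infty(u,u+w)$ is continuous and subadditive. At an element $a$ of a period group its value is $\lim\rho(e_nu,a\,e_nu)\ge\|a\|$. It follows, first for rational $w$ and then for all $w$, that
$$\rho_\infty(u,u+w)\ge\|w\|.$$
So the $V$-orbits in $L$ are closed, and $Y=L/V$ is a separable metric space on which $N$ acts by isometries.

Fix $p_0\in L$. For $p\in L$, let $\pi(p)\in V$ be the centre of mass of the density $w\mapsto\exp(-\rho_\infty(p,p_0+w))$, which decays exponentially. Then $\pi$ is continuous and $\pi(p+w)=\pi(p)+w$. Therefore $L$ is homeomorphic to $Y\times V$, and (D4) gives
$$0\le\dim Y\le h-r.$$

\textbf{5. Orbits and stabilizers.} Let $y\in Y$ be the image of $p\in L$, and let $H'$ be a period group of a representative of $p$. Then $H'\le N_y$. We claim that the set of $g\in N$ with $\rho(gy,y)<\varepsilon_0/4$ is a finite union of cosets $gH'$. For such a $g$ there is $w\in V$ with $\rho_\infty(g^{-1}p,p+w)<\varepsilon_0/4$. After changing $g$ within $gH'$, we may assume that $w$ lies in a fixed compact fundamental domain for $H'$. Then $g^{-1}p$ lies in a fixed finite union of open balls of radius $\varepsilon_0/2$. By (T2) for $L$, this leaves finitely many possibilities for $g$, as claimed. Consequently the orbit $Ny$ is discrete, and $N_y\in\F[H]$.

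\medskip
\textbf{6. A map from the classifying space.} Regard $\pi$ as a map on $\M$. Let $N$ act on $\M_0=\pi^{-1}(0)$ by $g\star u=gu-\pi(gu)$. The natural map $\M_0\to Y$ is continuous and equivariant. We show that $\M_0^K$ is contractible for each $K\in\F[H]$.

The group $H$ has finitely many $K$-conjugates. Their intersection $H'$ has finite index in $H$, and is a normal subgroup of finite index in $KH'$. Restriction maps $H^1(KH';V)$ isomorphically onto the space of equivariant homomorphisms $H'\to V$. So the inclusion $H'\to V$ extends to a cocycle $b\colon KH'\to V$. The formula $u\mapsto gu-b(g)$ defines an action of the finite group $KH'/H'$ on the maps with period group $H'$. The pointwise barycenter of an orbit belongs to
$$\mathcal C=\{u\in\M:\ gu=u+b(g)\ \text{ for all }g\in K\}.$$
So $\mathcal C$ is nonempty. It is closed under pointwise barycenters of two maps with arbitrary weights, hence contractible.

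The map $u\mapsto u-\pi(u)$ sends $\mathcal C$ to $\M_0^K$, and it suffices to find a continuous section. If $u\in\M_0^K$, then $gu=u+b_u(g)$ for $g\in K$, where $b_u(g)=\pi(gu)$ is a cocycle depending continuously on $u$. Both $b_u$ and $b$ restrict to the inclusion on a finite index subgroup of $K\cap H$. Hence they are cohomologous:
$$b_u(g)-b(g)=w_u-g\cdot w_u\qquad(g\in K),$$
for a unique $w_u$ in a fixed complement of $V^K$. As $K$ is finitely generated, $w_u$ depends continuously on $u$. Then $u\mapsto u+w_u$ is the required section.

We obtain an $N$-map $E_{\F[H]}N\to\M_0\to Y$. By Steps 4 and 5, Lemma~\ref{nerve} applies with $Y_1=\emptyset$ and $e=h-r$.
\end{proof}

\subsection{Actions on Deligne complexes}

The action on a Deligne complex is not proper. However, large stabilizers occur only on subcomplexes of small dimension, and the two effects balance exactly.

\begin{theorem}\label{deligne}
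Let $A$ be an Artin group of dimension $d$ with CAT(0) Deligne complex $D$, and let $H\le A$ be free abelian of rank $r$. Then $\cd_A[H]\le d-r$.
\end{theorem}

\begin{proof}
The elements of $A$ act semisimply on $D$, since it has finitely many shapes \cite{Br}. Let $H'\le H$ have finite index. By the flat torus theorem for non-proper actions \cite[Theorem II.7.20]{BH}, the closed convex set $\Min(H')$ is nonempty and splits as $Y_{H'}\times\R^m$. The group $H'$ acts trivially on the first factor, and cocompactly by translations on the second. Each flat $\{y\}\times\R^m$ is the convex hull of any $H'$-orbit in it.

It follows that $m$ is independent of $H'$, and that the splittings are compatible as $H'$ decreases. The directed union of the sets $\Min(H')$ is therefore a convex subset $Y\times\R^m$ of $D$. The group $N=\Comm_A(H)$ permutes the flats $F_y=\{y\}\times\R^m$, and so acts isometrically on the separable CAT(0) space $Y$.

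As in Step 6 above, each $K\in\F[H]$ normalizes some $H'$ with $KH'/H'$ finite. This finite group fixes a point of the complete CAT(0) space $Y_{H'}$. So $Y^K$ is nonempty and convex, and there is an $N$-map $E_{\F[H]}N\to Y$.

Next we check that orbits are discrete. Let $y\in Y_{H'}$ and $p\in F_y$, and suppose that $g_ny\to y$ with $g_n\in N$. After passing to a subsequence, there are $a_n\in H'$ such that $a_ng_np$ converges to a point of $F_y$. As $Ap$ is closed and discrete, $g_np\in F_y$ for large $n$. This means that $g_ny=y$.

Let $\Gamma$ and $P$ be the setwise and pointwise stabilizers of $F_y$ in $A$. The group $\Gamma/P$ acts faithfully on $F_y$ with discrete orbits, so it is a discrete group of Euclidean isometries. The image of $H'$ is thus a lattice $\Z^m$ of finite index in it. By Lemma~\ref{parabolic}, $P$ is an Artin group of spherical type, of some rank $n_y$, on which $\Gamma$ acts by elements of $\Theta(P)$. By Corollary~\ref{extension}, $\Gamma$ is $(n_y+m)$-tame. Since $H'\le N_y\le\Gamma$ and $N_y$ commensurates $H'$, Theorem~\ref{tame} yields
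$$\cd_{\F[H]\cap N_y}N_y\le n_y+m-r.$$

Let $D_j$ be the subcomplex of $D$ spanned by the cosets $gA_T$ with $|T|\ge j$. It is empty if $j>d$. Otherwise it is a countable union of simplices of dimension at most $d-j$, so $\dim D_j\le d-j$. By Lemma~\ref{parabolic}, $F_y\subseteq D_{n_y}$. With the notation of Lemma~\ref{nerve}, we deduce that $Y_i\times\R^m\subseteq D_{i+r-m}$. By (D4), $Y_i$ is empty or has dimension at most $d-r-i$. The lemma now applies with $e=d-r$.
\end{proof}

\section{Classifying spaces for the families of virtually abelian subgroups}

We can now state our main result.

\begin{theorem}\label{main}
Let $G$ be one of the following groups:
\begin{itemize}
\item[\rm(a)] a complex braid group of rank $d$, with $z$ irreducible components;
\item[\rm(b)] an irreducible Artin group of Euclidean type with $d+1$ generators, in which case we put $z=0$;
\item[\rm(c)] an Artin group of dimension $d$ with CAT(0) Deligne complex.
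\end{itemize}
Then $\gd_{\F_k}G=\cd_{\F_k}G=d+k$ for $1\le k<d$. In cases {\rm(a)} and {\rm(b)} we have moreover $\gd_{\F_k}G=\cd_{\F_k}G=2(d-z)$ for $k\ge d$.
\end{theorem}

For $k<d$, the lower bound will come from the equality
\begin{equation}\label{abelian}
\cd_{\F_k}\Z^d=d+k\qquad(0\le k<d),
\end{equation}
due to Le\'on \'Alvarez \cite{Le}. For $k\ge d$ abelian subgroups give no information, and we use instead the fundamental class of a compactification. Write $\Sigma=\C\setminus\{0,1\}$.

\begin{lemma}\label{variety}
Let $U$ be a smooth connected complex quasi-projective variety of dimension $m$, with a dominant morphism $\varphi\colon U\to\Sigma^m$. Then $\cd_{\F_k}\pi_1(U)\ge2m$ for every $k\ge m$.
\end{lemma}

\begin{proof}
Put $\Gamma=\pi_1(U)$. By resolution of singularities, $U$ has a smooth projective compactification $\overline U$ with normal crossing boundary, to which $\varphi$ extends as a morphism $\overline\varphi\colon\overline U\to(\PP^1)^m$. It has nonzero degree. Triangulate $\PP^1$ so that $0,1,\infty$ are vertices. Triangulate $\overline U$ so finely that each open star lies in a polydisc in which the boundary is a union of coordinate hyperplanes, and is sent into an open star by each component of $\overline\varphi$.

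For a simplex $\sigma$ of $\overline U$, the intersection of its open star with $U$ is nonempty and connected. Take one copy of $\sigma$ for each component of the preimage of this set in the universal cover of $U$, and glue the copies according to the inclusions of components. We obtain a $\Gamma$-CW-complex $\widehat U$ with quotient $\overline U$. Its isotropy groups lie in images of groups $\pi_1((\C^*)^j)$ with $j\le m$, so they belong to $\F_k$.

Let $\Lambda$ be the free group $\pi_1(\Sigma)$. The same construction for $\Sigma\subset\PP^1$ gives a contractible $\Lambda$-complex $\widehat\Sigma$, the universal cover with one vertex added at each cusp. For each conjugacy class of non-peripheral maximal cyclic subgroups $C\le\Lambda$, attach $\Lambda\times_C\mathrm{Cone}(\R)$ to $\widehat\Sigma$ along a cellular $C$-map $\R\to\widehat\Sigma$. The result $E$ is contractible and two-dimensional, and each nontrivial cyclic subgroup of $\Lambda$ fixes exactly one point in it. As $(\PP^1)^m$ is a subcomplex of top dimension in $(E/\Lambda)^m$, its fundamental class is nonzero in $H_{2m}((E/\Lambda)^m;\Q)$.

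Let $\Gamma$ act on $E^m$ through $\varphi_*$. A group in $\F_k$ has cyclic image in each factor $\Lambda$, so its fixed set in $E^m$ is contractible. Hence there are $\Gamma$-maps $\widehat U\to E_{\F_k}\Gamma\to E^m$, and any two $\Gamma$-maps $\widehat U\to E^m$ are equivariantly homotopic. On the other hand, by the condition on stars, simplicial approximations to the components of $\overline\varphi$ lift to a $\Gamma$-map $\widehat U\to\widehat\Sigma^m\subset E^m$. So the composite
$$\overline U\longrightarrow E_{\F_k}\Gamma/\Gamma\longrightarrow(E/\Lambda)^m$$
is homotopic to $\overline\varphi$ followed by the inclusion, and is nonzero on $H_{2m}(-;\Q)$. Therefore $H^{2m}(E_{\F_k}\Gamma/\Gamma;\Q)\ne0$. This group is the Bredon cohomology of $E_{\F_k}\Gamma$ with constant coefficients $\Q$.
\end{proof}

\begin{lemma}\label{top}
In cases {\rm(a)} and {\rm(b)}, $G$ contains the fundamental group of a variety satisfying the hypotheses of Lemma~\ref{variety} with $m=d-z$.
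\end{lemma}

\begin{proof}
In case (a) we take the product $U$ of the projectivized hyperplane complements, and it suffices to treat an irreducible $W$. Choose linear forms defining the reflecting hyperplanes, and call them roots. If a nonzero proper subspace contained every root not orthogonal to it, it would be $W$-invariant. We can therefore choose successively a basis of roots $\alpha_1,\dots,\alpha_d$ such that each $\alpha_i$ with $i>1$ is not orthogonal to some earlier $\alpha_{i'}$. A reflection in $\ker\alpha_i$ takes $\alpha_{i'}$ to $\alpha_{i'}-c_i\alpha_i$ with $c_i\ne0$, and this form also defines a reflecting hyperplane. So $c_i\alpha_i/\alpha_{i'}$ maps $U$ to $\Sigma$. These $d-1$ functions determine a point of $\PP^{d-1}$, so they define a dominant morphism $U\to\Sigma^{d-1}$.

In case (b), $G$ is the fundamental group of the quotient of $\C^d\setminus\bigcup_\alpha\{\alpha\in\Z\}$ by the affine Weyl group, where $\alpha$ runs over a finite root system \cite{vdL}. Dividing only by the coroot lattice gives a finite cover $U$, which is the complement of the hypersurfaces $e^{2\pi i\alpha}=1$ in an algebraic torus. The characters $e^{2\pi i\alpha}$ with $\alpha$ simple define a dominant morphism $U\to\Sigma^d$.
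\end{proof}

\noindent{\sc Proof of Theorem~\ref{main}.}

\medskip
\textbf{1. The bound $\cd_{\F_k}G\le d+k$.} Let $H\le G$ be free abelian of rank $r$. In case (a), Proposition~\ref{examples} and Theorem~\ref{tame} give $\cd_G[H]\le d-r$. In case (c), the same bound is Theorem~\ref{deligne}. In case (b), the $d$-dimensional Salvetti complex is a $K(G,1)$ by the theorem of Paolini and Salvetti \cite{PS}, so $\cd_G[1]\le d$. For $r\ge1$, Proposition~\ref{examples} and Theorem~\ref{tame} give
$$\cd_G[H]\le d+2-r\le d+r.$$
In all three cases Proposition~\ref{reduction} applies with $e=d$. Note also that $r\le d$, so $\F_k=\F_d$ for $k\ge d$.

\medskip
\textbf{2. The range $1\le k<d$.} The fundamental group of the complement $M$ of an essential central arrangement in $\C^d$ contains $\Z^d$. To see this, let $\ell$ be a line which is an intersection of hyperplanes, and let $M_\ell$ be the complement of the hyperplanes containing it. The intersection of $M$ with a small ball about a nonzero point of $\ell$ is homotopy equivalent to $M_\ell$ by inclusion, so its fundamental group embeds in $\pi_1(M)$. Its loops do not wind around the hyperplanes not containing $\ell$, whereas the central loop $t\mapsto e^{2\pi it}x$ does. So $\pi_1(M)$ contains $\pi_1(M_\ell)\times\Z$, and we conclude by induction on $d$.

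Hence $G$ contains $\Z^d$ in case (a). The same holds in cases (b) and (c), where $G$ has a spherical parabolic subgroup of rank $d$. By \eqref{abelian} and Step 1, $\cd_{\F_k}G=d+k$. As $d+k\ge3$, this is also the geometric dimension, by \eqref{EG}.

\medskip
\textbf{3. The range $k\ge d$.} The lower bound $\cd_{\F_k}G\ge2(d-z)$ follows from Lemmas~\ref{variety} and~\ref{top}. For the upper bound put $\overline G=G/\Pi$, with $\Pi=1$ in case (b). We claim that $\cd_{\F_k}\overline G\le2(d-z)$. In case (b) this is Step 1.

In case (a), let $\overline H\le\overline G$ be free abelian of rank $r$, and let $H$ be its preimage. By \eqref{length}, $\Pi$ meets $[G,G]$ trivially, so $H$ is free abelian of rank $r+z$. If $N=\Comm_G(H)$, the commensurator of $\overline H$ is $N/\Pi$. The orbit category of $\F[\overline H]$ is the full subcategory of that of $\F[H]$ on the orbits $N/K$ with $K\supseteq\Pi$. Restriction to this subcategory is exact. It takes representable functors to representable functors or to zero, so it preserves projective resolutions. Hence
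$$\cd_{\overline G}[\overline H]\le\cd_G[H]\le d-z-r.$$
In particular $r\le d-z$, so $\F_k=\F_{d-z}$ in $\overline G$. The claim now follows from Proposition~\ref{reduction}.

By \eqref{EG}, $\gd_{\F_k}\overline G\le2(d-z)$ if $d-z\ge2$. If $d-z=1$, then $\overline G$ is finitely generated and virtually free, and has a two-dimensional model by \cite{JPL}. If $d=z$, then $\overline G$ is finite and a point is a model. Finally, the previous paragraph shows that a subgroup of $G$ lies in $\F_k$ if and only if its image in $\overline G$ does. So a model for $E_{\F_k}\overline G$ is also a model for $E_{\F_k}G$.\qed

\begin{corollary}
The formulas of Theorem~\ref{main} hold for every finite index subgroup of $G$, in particular for pure complex braid groups.
\end{corollary}

\begin{proof}
The upper bounds pass to subgroups. A finite index subgroup still contains $\Z^d$. In cases (a) and (b) it also contains the fundamental group of a finite cover of the variety in Lemma~\ref{top}. This cover is quasi-projective by the Riemann existence theorem, so Lemma~\ref{variety} applies to it.
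\end{proof}

\begin{remark}\rm
For $n\ge3$, the common value of $\gd_{\F_k}B_n$ and $\gd_{\F_k}P_n$ rises to $2n-3$ at $k=n-2$, and then drops to $2n-4$. The pure braid group of the annulus on $n-1$ strands is $P_n$, so for that surface the formula $\cd+k$ of \cite[Theorem 1.1]{FGL} should be read with $k<n-1$. In case (c) and for $k\ge d$, we obtain only the bound $\cd_{\F_k}G\le2d$.
\end{remark}

We end with the general bounds announced in the introduction.

\begin{corollary}\label{garsidecor}
If $G$ has a Garside structure of height at most $h$, then $\cd_{\F_k}G\le h+k$ for all $k$, and this is best possible for $k<h$. If $G$ is a Helly group, then $\gd_{\F_k}G$ is bounded independently of $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{tame} and Proposition~\ref{reduction}, every $h$-tame group satisfies $\cd_{\F_k}G\le h+\min\{k,h\}$. For Garside groups apply Proposition~\ref{garside}; by \eqref{abelian}, the bound is attained by $\Z^h$. A Helly group acts properly and cocompactly on a proper finite-dimensional injective metric space \cite{CCGHO}. Such a space has an equivariant reversible conical geodesic bicombing \cite[Proposition 3.8]{La}, and hence an equivariant barycenter map \cite{Des,Ba}. So the group is $h$-tame for some $h$ by Lemma~\ref{basic}, and \eqref{EG} finishes the proof.
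\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} G. Basso, \emph{Fixed point theorems for metric spaces with a conical geodesic bicombing}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{Be03} D. Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{Be15} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).

\bibitem{Bv} M. Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. 3 (1999).

\bibitem{Br} M. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CCGHO} J. Chalopin, V. Chepoi, A. Genevois, H. Hirai and D. Osajda, \emph{Helly groups}, Geom. Topol. 29 (2025).

\bibitem{Ch} R. Charney, \emph{The Tits conjecture for locally reducible Artin groups}, Internat. J. Algebra Comput. 10 (2000).

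\bibitem{CD} R. Charney and M. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995).

\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest, \emph{On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. 352 (2019).

\bibitem{DP14} D. Degrijse and N. Petrosyan, \emph{Geometric dimension of groups for the family of virtually cyclic subgroups}, J. Topol. 7 (2014).

\bibitem{DP15} D. Degrijse and N. Petrosyan, \emph{Bredon cohomological dimensions for groups acting on CAT(0)-spaces}, Groups Geom. Dyn. 9 (2015).

\bibitem{Des} D. Descombes, \emph{Asymptotic rank of spaces with bicombings}, Math. Z. 284 (2016).

\bibitem{En} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{FG} R. Flores and J. Gonz\'alez-Meneses, \emph{Classifying spaces for the family of virtually cyclic subgroups of braid groups}, arXiv:1611.02187.

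\bibitem{FGL} R. Flores, J. Gonz\'alez-Meneses and P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of virtually abelian subgroups of surface braid groups}, arXiv:2604.15243.

\bibitem{Go} E. Godelle, \emph{Normalisateur et groupe d'Artin de type sph\'erique}, J. Algebra 269 (2003).

\bibitem{GH} K. Goldman and A. Herron, \emph{The Deligne complex for the $B_3$ Artin group}, arXiv:2503.15820.

\bibitem{Ha} T. Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

\bibitem{JL} R. Jim\'enez Rolland and P. L. Le\'on \'Alvarez, \emph{On the virtually cyclic dimension of normally poly-free groups}, arXiv:2311.10257.

\bibitem{JLS} R. Jim\'enez Rolland, P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, \emph{Commensurators of abelian subgroups and the virtually abelian dimension of mapping class groups}, arXiv:2303.16961.

\bibitem{Jo} J. Jost, \emph{Equilibrium maps between metric spaces}, Calc. Var. Partial Differential Equations 2 (1994).

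\bibitem{JPL} D. Juan-Pineda and I. Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006).

\bibitem{La} U. Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013).

\bibitem{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem{Le} P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups}, arXiv:2304.14315.

\bibitem{Lu} W. L\"uck, \emph{On the classifying space of the family of finite and of virtually cyclic subgroups for CAT(0)-groups}, M\"unster J. Math. 2 (2009).

\bibitem{LM} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000).

\bibitem{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012).

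\bibitem{MS} J. McCammond and R. Sulway, \emph{Artin groups of Euclidean type}, Invent. Math. 210 (2017).

\bibitem{Mo} K. Morita, \emph{On the dimension of product spaces}, Amer. J. Math. 75 (1953).

\bibitem{NP} B. Nucinkis and N. Petrosyan, \emph{Hierarchically cocompact classifying spaces for mapping class groups of surfaces}, arXiv:1712.00496.

\bibitem{OA} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{PS} G. Paolini and M. Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. 224 (2021).

\bibitem{Pr} T. Prytu{\l}a, \emph{Bredon cohomological dimension for virtually abelian stabilisers for CAT(0) groups}, arXiv:1810.08924.

\bibitem{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\end{thebibliography}

\end{document}
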